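\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\cond}{\mathfrak C}
\newcommand{\Rbar}{\overline{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of Hironaka's equivalence theorem]
{A Short Proof of Hironaka's Equivalence Theorem with the Bound $2\delta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the following theorem of H\"ubl and
Swanson~\cite{HS}: an isomorphism between two irreducible curve
singularities modulo the $(j+1)$st powers of their maximal ideals, where
$j\ge 2\delta+1$, agrees modulo the $(j+1-2\delta)$th powers with an
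isomorphism of the completions. The proof rests on the lemmas of Nakayama
and Hensel. It needs neither a comparison of the invariants of the two
curves nor the classification of double points, and it shows that
$2\delta$ can be replaced by the conductor degree.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

A basic question in the classification of curve singularities is how much
of the local ring one has to know in order to know all of it.
Hironaka~\cite{Hi} showed that a truncation of order about $3\delta$ is
enough, where $\delta$ is the delta-invariant, and that an isomorphism of
truncations lifts to the completions once its top $3\delta$ orders are
discarded. Elias~\cite{El} gave a bound in terms of the Milnor number.
Recently H\"ubl and Swanson~\cite{HS} lowered $3\delta$ to the optimal
$2\delta$ for irreducible curves. They also improved the determinacy
bounds of Greuel and Pfister~\cite{GP} for parameterizations. Those
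results are independent of the lifting theorem and are not treated here.

The proof of the lifting theorem in~\cite{HS} has two parts. For
multiplicity at least~$3$ it follows Hironaka in blowing up the
conductor. In preparation it compares the Hilbert functions of the two
curves, characterizes the conductor by a chain of ideals, and deduces that
the truncated isomorphism matches the two conductors. For
multiplicity~$2$ it uses induction on $\delta$ through quadratic
transforms, together with the normal forms of double points
(cf.~\cite{KS}) and a separate coordinate change in each of four cases.

We keep the division by multiplicity and the idea of blowing up the
conductor, and we shorten both parts. In the first part the preparation
can be dropped altogether. To define a homomorphism out of $k[[t]]$ one
need not know that the target is regular, so it does not matter whether
the ideal blown up on the second curve is its conductor. In the second
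part we rescale the two coordinates by units, which are found from a single
equation in one unknown. No induction and no classification is needed.
Section~\ref{sect:facts} fixes the notation, and
Section~\ref{sect:Hironaka} contains the proof, which uses no result
of the papers cited above.

\section{Notation and standard facts}\label{sect:facts}

Let $k$ be a field of any characteristic, and let $(R,\m)$ and $(S,\n)$
be one-dimensional complete noetherian local domains with coefficient
field~$k$. The normalization $\Rbar$ of $R$ is a complete discrete
valuation ring, finite over~$R$. We assume that its residue field is $k$,
which is automatic for algebraically closed~$k$. Thus $\Rbar=k[[t]]$. We
denote the $t$-adic valuation by $v$ and the value semigroup
$v(R\setminus\{0\})$ by $V$.

\begin{definition}
The \textbf{multiplicity} $e$ of $R$ is the least positive element
of~$V$, and the \textbf{delta-invariant} is $\delta=\dim_k(\Rbar/R)$. The
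\textbf{conductor} $\cond=t^c\Rbar$ is the largest ideal of $\Rbar$
contained in $R$, and $c$ is the \textbf{conductor degree}.
\end{definition}

\begin{remark}\label{rem:c}
If $e=1$, then $R=k[[t]]$ and $c=\delta=0$. Otherwise $\cond\subseteq\m$,
and $V$ has exactly $\delta$ gaps, the largest being $c-1$. For
$0\le i<c$ the numbers $i$ and $c-1-i$ cannot both lie in~$V$. Hence
$c\le 2\delta$.
\end{remark}

We recall two familiar consequences of completeness.

\begin{lemma}\label{lem:iso}
A $k$-algebra homomorphism $\psi:R\to S$ that induces an isomorphism
$R/\m^2\to S/\n^2$ is an isomorphism.
\end{lemma}

\begin{proof}
All the maps $\m^i/\m^{i+1}\to\n^i/\n^{i+1}$ are surjective, so $\psi$ is
surjective by completeness. It is injective because every proper quotient
of $R$ has dimension zero.
\end{proof}

\begin{lemma}[Hensel]\label{lem:hensel}
If $F\in S[[Z]]$ is such that $F(0)\in\n$ and $F'(0)$ is a unit, then $F$
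has a root in the ideal $F(0)S$.
\end{lemma}

\begin{proof}
The series $F-F(0)$ has an inverse $G\in Z\,S[[Z]]$ under composition,
and $G(-F(0))$ is such a root.
\end{proof}

\section{Hironaka's theorem with the bound
\texorpdfstring{$2\delta$}{2 delta}}\label{sect:Hironaka}

Suppose that $k$ is algebraically closed and that
$R/\m^{j+1}\cong S/\n^{j+1}$. As recalled in~\cite[Section~4]{HS}, it
follows that $R\cong S$ if $j\ge3\delta+1$ by~\cite[Theorem~B]{Hi}, and
if $j\ge4\delta$ by~\cite[Theorem~6]{El}. Hironaka's isomorphism agrees
with the given one modulo $\m^{j+1-3\delta}$.
In~\cite[Theorem~4.8]{HS} both occurrences of $3\delta$ are replaced by
$2\delta$, and this is the statement we prove.

Our set-up is as follows. We fix an integer $N\ge2$ and a $k$-algebra
isomorphism
$$ \varphi:R/\m^N\longrightarrow S/\n^N, $$
and we choose a $k$-linear map $\lambda:R\to S$ that lifts $\varphi$. Then
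\begin{equation}\label{eq:mult}
\lambda(r_1r_2)\equiv\lambda(r_1)\lambda(r_2)\pmod{\n^N}
\qquad\text{for all } r_1,r_2\in R,
\end{equation}
and $\lambda(\m^i)+\n^N=\n^i$ for $i\le N$. For $s\le N$, a $k$-algebra
homomorphism $\psi:R\to S$ \textbf{agrees with $\varphi$ to order $s$} if
$\psi(r)-\lambda(r)\in\n^s$ for all $r\in R$, that is, if $\psi$ and
$\varphi$ induce the same map $R/\m^s\to S/\n^s$.

The first lemma will settle the case $e\ge3$. The map $\theta$ in its
proof is essentially the map between blowups of~\cite[Lemma~4.5]{HS}.

\begin{lemma}\label{lem:conductor}
Assume that $e\ge2$, and let $\ell$ be an integer with $(\ell+1)e\ge3c$
and $N\ge\ell+2$. Then some $k$-algebra homomorphism $\psi:R\to S$ agrees
with $\varphi$ to order $N-\ell$.
\end{lemma}

\begin{proof}
Put $p=t^c$ and $q=\lambda(p)$, and consider the ideals
$$ J=\lambda(\cond)+\n^N\subseteq\n, \qquad
   I=\n^{N-\ell-1}J\subseteq\n^{N-\ell} $$
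of $S$. In $R$ we have $\cond^2=p\,\cond$ and
$\m^{\ell+1}\subseteq t^{3c}\Rbar=p^2\cond$. Applying $\varphi$ gives
$$ J^2\subseteq qJ+\n^N, \qquad \n^{\ell+1}\subseteq q^2J+\n^N. $$
As $N>\ell+1$, Nakayama's Lemma turns the second inclusion into
$\n^{\ell+1}\subseteq q^2J$. Hence
\begin{equation}\label{eq:key}
\n^N\subseteq q^2I.
\end{equation}
In particular $q\ne0$, and the first inclusion becomes $J^2\subseteq qJ$.
Therefore $B=q^{-1}J$ is a subring of the fraction field of $S$,
containing $S$ and finite over it, and $I$ is an ideal of $B$ as well as
of~$S$.

Define a $k$-linear map
$$ \theta:\Rbar\longrightarrow B, \qquad \theta(h)=\lambda(ph)/q. $$
Then $\theta(1)=1$. For $g,h\in\Rbar$ and $r\in R$ we obtain from
\eqref{eq:mult} and~\eqref{eq:key} that
\begin{align*}
q^2\bigl(\theta(g)\theta(h)-\theta(gh)\bigr)
  &=\lambda(pg)\lambda(ph)-\lambda(p)\lambda(pgh)\in q^2I,\\
q\bigl(\theta(r)-\lambda(r)\bigr)
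  &=\lambda(pr)-\lambda(p)\lambda(r)\in qI.
\end{align*}
So $\theta$ induces a $k$-algebra homomorphism $k[[t]]\to B/I$, and
$\theta\equiv\lambda\pmod I$ on~$R$.

Since $I$ is $\n$-primary, $B/I$ is finite-dimensional over $k$ and $B$
is $I$-adically complete. The homomorphism $k[[t]]\to B/I$ thus kills
some power $t^M$, so that $\theta(t)^M\in I$, and $t\mapsto\theta(t)$
defines a $k$-algebra homomorphism $\Psi:k[[t]]\to B$. Modulo $I$, the
maps $\Psi$ and $\theta$ both kill $t^Mk[[t]]$ and have the same value
at~$t$, so they coincide. Consequently
$$ \Psi(r)\in\lambda(r)+I\subseteq S \qquad\text{for all } r\in R. $$
As $I\subseteq\n^{N-\ell}$, we may take $\psi=\Psi|_R$.
\end{proof}

For $e=2$ this lemma only allows $\ell\ge3\delta-1$, so we work with the
equation of the curve instead. Rescalings of the coordinates also occur
in the proof of~\cite[Theorem~4.8]{HS}, where they are applied to normal
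forms and gain one order. The rescaling below solves the equation exactly.

\begin{lemma}\label{lem:double}
Assume that $e=2$ and $N\ge c+2$. Then some $k$-algebra homomorphism
$\psi:R\to S$ agrees with $\varphi$ to order $N-c$.
\end{lemma}

\begin{proof}
Here $c$ is even and $V$ is generated by $2$ and $c+1$. Choose $x,y\in R$
with $v(x)=2$ and $v(y)=c+1$. The values of the elements $x^i$ and $x^iy$
are distinct and exhaust $V$, so $R=k[[x]]\oplus k[[x]]\,y$. Thus
$$ R=k[[X,Y]]/(f), \qquad f=Y^2+a(X)Y+b(X). $$
The nonzero elements of $k[[x]]\,y$ have odd value, and those of $k[[x]]$
have even value. Hence $f(x,y)=0$ forces $v(b(x))=v(y^2)<v(a(x)y)$. This
means that $b$ has order $c+1$ and that $v(a(x))>v(y)$. If
$\operatorname{char}k\ne2$, we may therefore replace $y$ by $y+a(x)/2$
and assume that $a=0$.

Put $\xi=\lambda(x)$ and $\eta=\lambda(y)$. Since $y^2\in x\m$, we have
$\m^2=x\m$. So $\n^2=\xi\n+\n^N$, and $\n^2=\xi\n$ by Nakayama's Lemma.
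It follows that
$$ f(\xi,\eta)\in\n^N=\xi^{c+1}\n^{N-c-1}=b(\xi)\,\n^{N-c-1}. $$
Write $f(\xi,\eta)=\varepsilon\,b(\xi)$ with
$\varepsilon\in\n^{N-c-1}\subseteq\n$. It suffices to find
$u,w\in1+\varepsilon S$ with
\begin{equation}\label{eq:uw}
a(u\xi)=w\,a(\xi), \qquad b(u\xi)=(1-\varepsilon)\,w^2\,b(\xi).
\end{equation}
Indeed, then
$f(u\xi,w\eta)=w^2\bigl(f(\xi,\eta)-\varepsilon\,b(\xi)\bigr)=0$, so that
$x\mapsto u\xi$, $y\mapsto w\eta$ defines a homomorphism $\psi:R\to S$. It
agrees with $\varphi$ to order $N-c$, because $u\xi-\xi$ and $w\eta-\eta$
lie in $\varepsilon\n\subseteq\n^{N-c}$.

If $\operatorname{char}k\ne2$, then $a=0$. Take $u=1$ and $w=1+z$, where
$z\in\varepsilon S$ is the root of $(1-\varepsilon)(1+Z)^2-1$ provided by
Lemma~\ref{lem:hensel}.

If $\operatorname{char}k=2$, put
$$ \alpha(Z)=\frac{a((1+Z)\xi)}{a(\xi)}, \qquad
   \beta(Z)=\frac{b((1+Z)\xi)}{b(\xi)}, $$
with $\alpha=1$ if $a=0$. A nonzero element of $k[[X]]$ is a power of $X$
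times a unit, so $\alpha$ and $\beta$ lie in $S[[Z]]$, have constant
term~$1$, and $\beta\equiv(1+Z)^{c+1}$ modulo $\n$. The series
$F=\beta-(1-\varepsilon)\alpha^2$ has $F(0)=\varepsilon$. As $\alpha^2$
has derivative zero and $c$ is even,
$$ F'(0)=\beta'(0)\equiv c+1\equiv1\pmod\n. $$
By Lemma~\ref{lem:hensel}, $F$ has a root $z\in\varepsilon S$. Then
$u=1+z$ and $w=\alpha(z)$ lie in $1+\varepsilon S$ and
satisfy~\eqref{eq:uw}.
\end{proof}

\begin{theorem}[{cf.~\cite[Theorem~4.8]{HS}}]\label{thm:main}
Let $(R,\m)$ and $(S,\n)$ be complete irreducible curve singularities over
an algebraically closed field $k$, or more generally rings as in
Section~\ref{sect:facts}, and let $\delta$ be the delta-invariant of~$R$.
Let $j\ge2\delta+1$, and let
$$ \varphi:R/\m^{j+1}\longrightarrow S/\n^{j+1} $$
be a $k$-algebra isomorphism. Then there is a $k$-algebra isomorphism
$\psi:R\to S$ that induces the same map
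$$ R/\m^{j+1-2\delta}\longrightarrow S/\n^{j+1-2\delta} $$
as $\varphi$. The statement remains true if $2\delta$ is replaced
throughout by the conductor degree $c$ of~$R$.
\end{theorem}

\begin{proof}
As $c\le2\delta$ by Remark~\ref{rem:c}, it is enough to prove the version
with~$c$. Put $N=j+1\ge c+2$. There is a $k$-algebra homomorphism
$\psi:R\to S$ that agrees with $\varphi$ to order $N-c$: for $e=1$ send
$t$ to $\lambda(t)$, for $e=2$ use Lemma~\ref{lem:double}, and for
$e\ge3$ use Lemma~\ref{lem:conductor} with $\ell=c$. Since $N-c\ge2$,
Lemma~\ref{lem:iso} shows that $\psi$ is an isomorphism.
\end{proof}

\begin{remark}
As noted in~\cite[Remark~4.9]{HS}, the hypothesis $j\ge2\delta+1$ cannot
be weakened in general. For $\delta\ge1$ the curves $Y^2=X^{2\delta+1}$
and $Y^2=X^{2\delta+3}$ are not isomorphic, although they agree modulo
$(X,Y)^{2\delta+1}$.
\end{remark}

\begin{remark}
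For any singular $R$, Lemmas~\ref{lem:conductor} and~\ref{lem:iso} give
Theorem~\ref{thm:main} with $\lceil3c/e\rceil-1$ in place of $2\delta$.
This refines the bound $j\ge6\delta/e+1$ mentioned
in~\cite[Remark~4.9]{HS}.
\end{remark}

\end{document}
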